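\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\de{\Delta D_\epsilon}
\def\lmax{\lambda_{max}^{eq}}
\def\LL{{\cal L}}
\def\poly{{\rm poly}}
\def\Cov{{\rm Cov}}
\def\av#1{\langle #1\rangle}
\def\eqnn#1{(\ref{#1})}
\begin{document}
\title{Resolution, Transport and the Locality of Dimensional Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lower bound on the dimensional loss under thermal gradients is proved for the lattice $\phi^4$ theory in any dimension, for arbitrary heat-baths and temperature differences. The loss is measured at a phase space resolution $\epsilon$, throughout the range $1\ll\ln(1/\epsilon)\le L^a$, where $L$ is the system size and $a>0$. Its density is at least the local entropy production divided by a Lyapunov exponent $\lambda$ of the isolated bulk, which is finite. When Fourier's law holds, the bound is $J^2/(\kappa\lambda T^2)$ at each point of the profile, with no dependence on the heat-baths. Neither the Kaplan--Yorke conjecture nor any ergodic property is assumed.
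\end{abstract}
\maketitle

A Hamiltonian system carrying heat between deterministic thermostats typically settles on a fractal set in phase space. A basic question is whether the dimension it loses, $\Delta D$, belongs to the material or to the thermostats. For the Lorentz gas in a weak field, $\Delta D$ is rigorously tied to the conductivity\cite{cels}. For many-body heat conduction, Aoki and Kusnezov\cite{ak} obtained, close to equilibrium and for a large interior volume $V_{in}$,
\begin{equation}
\label{ak}
\frac{\Delta D}{V_{in}}=\frac{J^2}{\kappa\lmax T^2},
\end{equation}
where $J$ is the heat flux and $\kappa$ the thermal conductivity. Their $\Delta D$ is the Kaplan--Yorke estimate, which is defined only for the system as a whole. The maximum exponent $\lmax$ includes the thermostats and was found to change with them. Extensivity also depends on its behavior in the thermodynamic limit, a question they leave open\cite{ak,sei}. In this letter we measure the loss directly on the stationary distribution, at a fine but nonzero resolution, and prove a lower bound which contains only bulk quantities. It applies to each part of the system separately, at any temperature difference, and to stochastic as well as deterministic heat-baths.

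If dimensional loss is a bulk property, a region with a curved temperature profile should lose
\begin{equation}
\label{local}
\int dV\,\frac{J^2}{\kappa(T)\lambda(T)T^2}
\end{equation}
dimensions, with $\lambda(T)$ an exponent of the isolated material. Extensivity has been derived near equilibrium from the Kaplan--Yorke formula together with a hypothesis on the limiting Lyapunov spectrum\cite{ecsb,ruelle}, and has been studied numerically in the $\phi^4$ theory\cite{ak,hpak}. These arguments concern the global spectrum and do not give \eqnn{local}. The work closest to ours is that on the multibaker map\cite{gaspard}. There the steady state becomes singular when the large system limit is taken first, and refining the resolution reveals the thermodynamic entropy production. We borrow this order of limits. That approach has been extended to Lorentz gases and to tracer diffusion, assuming hyperbolicity and mixing\cite{dgg}, and fractal structure without phase space contraction was noted in \cite{vbd}. We are not aware of an earlier proof of \eqnn{local}, even as an inequality, for an interacting Hamiltonian heat conductor.

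We begin by making the statement precise. The variables $z_x=(\phi_x,\pi_x)$ live on $\{1,\ldots,L\}^d$. Heat flows along the direction $\hat1$ and the other directions are periodic. The heat-baths act on $o(L)$ layers at each end, and the interior evolves with
\begin{equation}
\label{ham}
H=\sum_xe_x,\qquad e_x=\frac{\pi_x^2}2+\frac{\phi_x^4}4+\frac14\sum_{y\sim x}(\phi_y-\phi_x)^2 .
\end{equation}
We write Hamilton's equations as $\dot z=v(z)$ and set $\LL=v\cdot\partial/\partial z$. By a steady state we mean a probability distribution $\mu$ with finite second moments such that
\begin{equation}
\label{steady}
\mu(\LL F)=0,\qquad \mu(j_x)=J,\qquad j_x\equiv-\tfrac12\pi_x(\phi_{x+\hat1}-\phi_{x-\hat1}),
\end{equation}
for all interior $x$ and all Schwartz functions $F$ of a set of interior variables. These conditions express stationarity and the uniformity of the flux in a transversally homogeneous state. {\it Nothing else about the steady state or the heat-baths will be used.}

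Let $\beta(u_1)=1/T$ be a positive $C^2$ function on $[0,1]$, and let $\nu\propto\exp(-\sum_x\beta_xe_x)$ be the local equilibrium state, with $\beta_x=\beta(x_1/L)$ and $\phi=0$ beyond the ends. The natural choice for $\beta$ is the measured profile, but the results hold for any choice. To observe a region $S$ with resolution $\epsilon$, we replace $z_S$ by $z_S+\epsilon\xi$, where the components of $\xi$ are independent standard Gaussians. Denoting the resulting distributions by $\mu^\epsilon_S,\nu^\epsilon_S$, we define
\begin{equation}
\label{def}
\de(S)=\frac{I_\epsilon(S)}{\ln(1/\epsilon)},\qquad
I_\epsilon(S)=\int d\mu^\epsilon_S\,\ln\frac{d\mu^\epsilon_S}{d\nu^\epsilon_S}.
\end{equation}
At fixed $L$ and finite mean energy, the limit of $\de(S)$ as $\epsilon\to0$ is $2|S|$ minus the information dimension of $\mu_S$, when the latter exists\cite{gs}.

The bulk quantities are defined on an isolated periodic lattice of side $R$, with flow $\Phi_s$ and canonical average $\av{\cdot}$ at temperature $T$. We let $s\to\infty$ through the integers, uniformly in $s^{3/2}\le R\le s^3$, so that the size grows faster than the time. The exponent $\lambda(T)$ is the infimum of those $\Lambda>0$ for which
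\begin{equation}
\label{lam}
{\rm Prob}\left(\|\partial\Phi_s/\partial z\|>e^{\Lambda s}\right)={\cal O}(s^{-\infty}),
\end{equation}
where ${\cal O}(s^{-\infty})$ means decay faster than any power. It is thus the largest finite time Lyapunov exponent, with rare events discarded. Its definition requires no limit to exist, and we shall see that $\lambda(T)\le c_0$, a constant depending only on $d$. The conductivity is given, when it exists, by the Green--Kubo formula
\begin{equation}
\label{gk}
\kappa(T)=\lim\frac{M(s)}{sT^2},\qquad
M(s)=\frac1{2R^d}\Big\langle\Big(\int_0^sds'\sum_xj_x(s')\Big)^2\Big\rangle
=\int_0^sds'\,(s-s')\sum_x\av{j_0(s')j_x}.
\end{equation}

Our result is the following. {\it There are $a,\gamma>0$, depending only on $d$, with these properties. Take any sequence of steady states with $L\to\infty$, and let $\epsilon\to0$ with $\ln(1/\epsilon)\le L^a$. Let $\Omega$ be a closed box in $(0,1)^d$. If $L|J|$ is bounded away from zero, then
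\begin{equation}
\label{main1}
\liminf\frac{\de(L\Omega)}{L^{d-1}|J|}\ \ge\ \int_\Omega du\,\frac{|\beta'|}{\lambda(T)} .
\end{equation}
If $LJ$ has a finite limit ${\cal J}$, and $0<\kappa(T)<\infty$ along the profile, then
\begin{equation}
\label{main2}
\liminf\frac{\de(L\Omega)}{L^{d-2}}\ \ge\ \int_\Omega \frac{du}{2\lambda(T)}\left(\frac{{\cal J}^2}{\kappa T^2}+\kappa T^2\beta'^2\right).
\end{equation}
Both bounds also hold pointwise: for a cube $Q$ of side $\ell=\lfloor L^\gamma\rfloor$ containing $Lu$, with $u\in(0,1)^d$, one may replace $\de(L\Omega)$ by $(L/\ell)^d\de(Q)$ and the integrals by their integrands at $u$.} Where $\lambda=0$, an integrand is read as infinite unless its numerator vanishes, in which case it is zero.

Since $J\beta'/L$ is the local entropy production, \eqnn{main1} relates dimensional loss to entropy production without assuming any law of conduction. When Fourier's law ${\cal J}=\kappa T^2\beta'$ holds, the two terms in \eqnn{main2} are equal and both bounds reduce to \eqnn{local}. The mechanism is that an observation of accuracy $\epsilon$ determines the current for a time $\ln(1/\epsilon)/\lambda$ into the past and the future. In a steady state the mean current is $J$ throughout this interval, whereas in local equilibrium it changes sign at time zero. The difficulty is that $J$ can be far smaller than $\epsilon$, so that an approximate reconstruction of the current is not enough. We need an observable whose mean in the unknown state $\mu$ is known {\it exactly}.

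The derivation uses two ingredients, which we state now and prove afterwards. Below, $C,c>0$ are constants independent of $L$ and $\epsilon$, and $\poly(t)$ is a quantity bounded for large $t$ by a power whose exponent depends only on $d$.

The first ingredient is static. Let $\rho\propto\exp(-\sum\beta_xe_x)$, with the $\beta_x$ in the range of $\beta$. It may live on a periodic lattice, or on a finite region with the field fixed to $\omega$ on the adjacent sites. There is a $q<1$ such that for any set of sites $S$ and $0\le\theta\le c$,
\begin{equation}
\label{moments}
|\rho(\phi_x)|\le C\sum_yq^{|x-y|}|\omega_y|,\qquad
\ln\rho\big(e^{\theta|z_S-\rho(z_S)|^2}\big)\le C\theta|S| .
\end{equation}
If $f$ depends only on $z_S$, and $S$ is at distance $n$ from the boundary, then
\begin{equation}
\label{mixing}
|\partial\rho(f)/\partial\omega_y|\le C|S|\,q^n\rho(f^2)^{1/2}.
\end{equation}

The second ingredient is the observable. Fix $T$, a rate $\Lambda>\lambda(T)$ and real numbers $\alpha_\pm$. Set
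\[
t=\lfloor\ln(1/\epsilon)/\Lambda\rfloor,\qquad R=t^2,\qquad r=\lfloor t^2/20\rfloor,
\]
and let $\Gamma,\bar\Gamma$ be the cubes of radius $r,r+1$ about the origin. On the periodic lattice of side $R$, define
\begin{equation}
\label{g0}
\begin{split}
F^0&=\int_0^tds\,(t-s)\left[\alpha_+j_0(s)-\alpha_-j_0(-s)\right],\\
g^0&=\int_0^tds\left[\alpha_+j_0(s)+\alpha_-j_0(-s)\right]=(\alpha_++\alpha_-)\,t\,j_0+\LL F^0 .
\end{split}
\end{equation}
We shall construct a Schwartz function $F$ of $z_\Gamma$ and a function $\tilde g$ of $z_{\bar\Gamma}$ such that, with $g\equiv(\alpha_++\alpha_-)tj_0+\LL F$,
\begin{gather}
\av{(F-F^0)^2}+\av{(g-g^0)^2}={\cal O}(t^{-\infty}),\label{obs1}\\
|F|\le\poly(t),\qquad |g|,|\tilde g|\le\poly(t)(1+|z|^2),\label{obs2}\\
E_\xi\,\tilde g(z+\epsilon\xi)=g(z),\qquad
|\tilde g(z+\epsilon\xi)-g(z)|\le e^{-ct}(1+|z|^2+|\xi|^2).\label{obs3}
\end{gather}
Here $E_\xi$ averages over the noise and the norms are taken over $\bar\Gamma$. Translates are denoted $F_x,g_x,\tilde g_x$. Adding a term $\LL F$ to the current is a device familiar from Varadhan's non-gradient method\cite{varadhan}. Only finitely many polynomial bounds occur below. We choose $\gamma$ so small that each $\poly(\ell)\le L^{1/4}$, and then $a$ so small that each $\poly(t)\le\sqrt\ell$.

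We now derive \eqnn{main1} and \eqnn{main2}, starting with the additivity of the information. Tile the lattice with cubes $Q$ of side $\ell$. For each, let $B$ be $Q$ without its outer layer, $\omega$ the field on that layer, and $\nu_\omega$ the conditional distribution of $z_B$ under $\nu$. Call a function $G$ of $z_B$ admissible if $|G|\le L^{-1/2}(1+|z_B|^2)$, and put
\begin{equation}
\label{gain}
\psi(G)=\sup_{|\omega|^2\le\ell^d}\ln\nu^\epsilon_\omega(e^G),\qquad
{\cal I}_Q=\sup_{G\ {\rm admissible}}\left[\mu^\epsilon(G)-\psi(G)\right]\ge0 .
\end{equation}
By \eqnn{moments} and Jensen's inequality, $|\ln\nu^\epsilon_\omega(e^G)|\le CL^{-1/2}(\ell^d+|\omega|^2)$. Hence, for a fixed small $c$, large $L$ and {\it all} $\omega$,
\[
\nu^\epsilon_\omega(e^G)\le e^{\psi(G)}\big(1+e^{2c|\omega|^2-c\ell^d}\big).
\]
Choose an admissible $G_Q$ for each cube contained in $S$. Under $\nu$ the blocks $B$ are independent once the outer layers are given, so we may multiply these inequalities and average. Expanding the product, \eqnn{moments} bounds the term involving $k$ given cubes by $\exp[k(C\ell^{d-1}-c\ell^d)]$. Thus $\ln\nu^\epsilon(e^{\sum G_Q})\le\sum\psi(G_Q)+L^de^{-c\ell/2}$. The entropy inequality $I_\epsilon\ge\mu^\epsilon(G)-\ln\nu^\epsilon(e^G)$\cite{dv} then gives
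\begin{equation}
\label{add}
I_\epsilon(S)\ge\sum_{Q\subset S}{\cal I}_Q-L^de^{-c\ell/2}.
\end{equation}

Next we bound ${\cal I}_Q$ for the cube containing $Lu$. We use the observable at the temperature $T=1/\beta(u_1)$ and take
\[
G=\frac1L\sum_{x\in B'}\tilde g_x ,
\]
where $B'$ consists of the sites of $Q$ at distance at least $2\sqrt\ell$ from its outer layer, so that $|B'|/\ell^d\to1$. This $G$ is admissible by \eqnn{obs2}. From \eqnn{obs3} and \eqnn{steady} we have, with no error term,
\begin{equation}
\label{exact}
\mu^\epsilon(G)=|B'|(\alpha_++\alpha_-)\,tJ/L .
\end{equation}

Everything else is a computation in local equilibrium, uniform in $|\omega|^2\le\ell^d$. We need the averages of the products $F_xj_y$ and $g_xg_y$. By \eqnn{moments} and \eqnn{mixing}, setting $\omega=0$ changes them by at most $\poly(\ell)q^{\sqrt\ell}$. We then interpolate linearly from $\beta_x$ to $\beta(u_1)$. The derivative of an average along this path is a covariance with $\sum_x(\beta_x-\beta(u_1))e_x$, so the change is at most $\poly(\ell)/L$. These errors remain $o(1)$ after summing over $x,y$.

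At constant temperature, $g_x$ has zero conditional mean given the variables outside $x+\Gamma$. Indeed $j_x$ is odd in $\pi_x$, and $\LL F_x$ integrates to zero by parts. Therefore $g_xg_y$ has zero mean when $|x-y|_\infty>2r+1$, both in $B$ and on the periodic lattice. Each remaining product depends only on sites within distance $3r+2$ of $x$. Condition either measure on the exterior of the cube of radius $5r$ about $x$, and use \eqnn{moments}, \eqnn{mixing} to set the boundary values of that cube to zero. This shows that the average in $B$ equals $\av{\cdot}$ up to $\poly(t)q^r$.

In $\nu_\omega$ itself, $j_x$ has zero mean and integration by parts gives
\begin{equation}
\label{parts}
\nu_\omega(\LL F_x)=\sum_{y\in x+\Gamma}\nu_\omega\Big(F_x\,\frac{\pi_y}2\sum_{y'\sim y}(\beta_{y'}-\beta_y)(\phi_y-\phi_{y'})\Big)
=\frac{\beta'}L\sum_{y\in x+\Gamma}\nu_\omega(F_xj_y)+{\cal O}\Big(\frac{\poly(\ell)}{L^2}\Big).
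\end{equation}
We replace $\nu_\omega$ by $\av{\cdot}$ as just described. The sum may be extended to the whole periodic lattice, since $\av{Fj_y}=0$ for $y\notin\Gamma$. By \eqnn{obs1} we may then replace $F$ by $F^0$, and \eqnn{gk}, \eqnn{g0} yield
\begin{equation}
\label{mean}
\nu^\epsilon_\omega(G)=\frac{|B'|}{L^2}\left[\beta'(\alpha_+-\alpha_-)M(t)+o(1)\right].
\end{equation}

In the second moment, the variance due to the noise contributes at most $|B'|L^{-2}\poly(t)e^{-ct}$. This follows from \eqnn{obs3} and \eqnn{moments}, because terms with disjoint supports involve independent noises. The sites within $2r+1$ of the edge of $B'$ contribute at most $|B'|L^{-2}\poly(t)/\ell$. Each other site contributes $L^{-2}[\sum_y\av{g^0g^0_y}+o(1)]$. Since $M(2t)-2M(t)$ is the covariance per site of the past and future integrated currents, we obtain
\begin{equation}
\label{var}
\tfrac12\nu^\epsilon_\omega(G^2)=\frac{|B'|}{L^2}\left[(\alpha_+-\alpha_-)^2M(t)+\alpha_+\alpha_-M(2t)+o(1)\right].
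\end{equation}
Finally, $e^G\le1+G+G^2/2+|G|^3e^{|G|}$, and by \eqnn{obs2} and \eqnn{moments} the last term averages to at most $\poly(\ell)/L^3$. So $\psi(G)$ is bounded by the sum of the right sides of \eqnn{mean} and \eqnn{var}.

Now choose $\alpha_+=\alpha$ and $\alpha_-=\alpha+\beta'$. The terms in $M(t)$ cancel, and with \eqnn{exact} we find, for every fixed $\alpha$,
\begin{equation}
\label{master}
{\cal I}_Q\ge\frac{|B'|}{L^2}\Big[(2\alpha+\beta')\,tLJ-\alpha(\alpha+\beta')M(2t)-o(1)\Big].
\end{equation}
For $\alpha=0$ and $\alpha=-\beta'$, the term $M(2t)$ drops out as well, and the better of the two brackets is $tL|J\beta'|-o(1)$. If $\kappa$ exists, then $M(2t)=2t[\kappa T^2+o(1)]$. Taking $2\alpha+\beta'={\cal J}/(\kappa T^2)$ then makes the bracket equal to
\[
\frac t2\left[\frac{{\cal J}^2}{\kappa T^2}+\kappa T^2\beta'^2+o(1)\right].
\]
Here $t/\ln(1/\epsilon)\to1/\Lambda$, and $\Lambda>\lambda(T)$ is arbitrary. With \eqnn{add}, this proves the pointwise bounds. Since ${\cal I}_Q\ge0$, Fatou's lemma applied to the sum in \eqnn{add} gives \eqnn{main1} and \eqnn{main2}. No uniformity in $u$ is needed.

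It remains to establish the two ingredients. The static one follows Dobrushin's argument\cite{dob}. Allow an additional factor $e^{h\cdot\phi}$ in $\rho$, and put $k_{xy}=(\beta_x+\beta_y)/2$ and $k_x=\sum_{y\sim x}k_{xy}$. Given the other variables, $\phi_x$ has density proportional to $\exp(-\beta_x\phi^4/4-k_x\phi^2/2+\bar h\phi)$, where $\bar h=h_x+\sum_yk_{xy}\phi_y$. By the Brascamp--Lieb inequality\cite{bl}, its variance is at most the mean of $(k_x+3\beta_x\phi^2)^{-1}$. This mean is largest at $\bar h=0$, because the weight $\cosh\bar h\phi$ increases with $|\phi|$. The variance is therefore at most $q/k_x$ with a uniform $q<1$, and the conditional mean $m_x$ obeys $0\le\partial m_x/\partial\phi_y\le qk_{xy}/k_x$.

The coupling is ferromagnetic, so increasing functions are positively correlated\cite{fkg}. Applying this to $\phi_y$ and $q\sum_{x'}(k_{xx'}/k_x)\phi_{x'}-m_x$ gives
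\[
0\le\Cov(\phi_x,\phi_y)\le\frac{\delta_{xy}}{k_x}+q\sum_{x'\sim x}\frac{k_{xx'}}{k_x}\Cov(\phi_{x'},\phi_y).
\]
By iteration, $\Cov(\phi_x,\phi_y)\le Cq^{|x-y|}$ for all $h$ and $\omega$. Integrating in $\omega$ from the symmetric point $\omega=h=0$ gives the first part of \eqnn{moments}. Integrating twice in $h$ gives $\rho(e^{h\cdot(\phi-\rho(\phi))})\le e^{C|h|^2}$, and the same holds for the Gaussian momenta. Averaging over Gaussian $h$ of variance $2\theta$ on $S$ gives the second part.

For \eqnn{mixing}, note that $\partial\rho(f)/\partial\omega_y=\sum_{x\sim y}k_{xy}\Cov(f,\rho(\phi_x|z_S))$. By the covariance bound in the complement of $S$, each partial derivative of $\rho(\phi_x|z_S)$ is at most $Cq^n$. Its standard deviation is thus at most $C|S|q^n$, and \eqnn{mixing} follows from the Cauchy--Schwarz inequality.

To construct the observable we need to know that perturbations spread at a finite speed. On any periodic lattice, and for every trajectory,
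\begin{equation}
\label{cone}
\left|\frac{\partial z_x(s)}{\partial z_y(0)}\right|\le C(1+H)\,e^{c_0|s|-|x-y|},
\end{equation}
with $C,c_0$ depending only on $d$. Together with \eqnn{moments}, this also gives $\lambda(T)\le c_0$. Related bounds for typical data, with a logarithmic correction, are found in \cite{butta}. The use below of a bounded corrector for a rapidly oscillating force is taken from \cite{hm}.

On a unit time interval starting at $s_0$, set $b_x=\int_{s_0}^s\nabla^2\phi_x$, $p_x=\pi_x-b_x$ and $E_x=p_x^2/2+\phi_x^4/4$. Dropping the index, $\dot\phi=p+b$ and $\dot p=-\phi^3$. The bounded function $\vartheta=2^{-1/2}\arg(p+i\phi^2/\sqrt2)$ satisfies $\dot\vartheta=\phi+b\phi p/(2E)$. Multiply it by a smooth function of $E/E_0$ which vanishes for $E\le E_0$ and equals one for $E\ge2E_0$. The product $\Theta$ is bounded, and
\[
|\dot\Theta-\phi|\le C\big(E_0^{1/4}+|b|E_0^{-1/4}\big).
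\]
Let $m$ be the maximum of $|\int_{s_0}^s\phi_x|$ over the sites and the interval. Since $|b_x|\le4dm$, we get $m\le C(1+E_0^{1/4}+mE_0^{-1/4})$. Choosing $E_0$ large shows that $|b_x|\le C$, whatever the energy.

For a tangent vector $(\delta\phi,\delta\pi)$, define at each site $U=p\,\delta\pi+\phi^3\delta\phi$ and $W=\phi\,\delta\pi-2p\,\delta\phi$. The linearized equations give
\[
\dot U=3b\phi^2\delta\phi+p\nabla^2\delta\phi,\qquad
\dot W=-U+b\,\delta\pi+\phi\nabla^2\delta\phi,\qquad
\phi U-pW=4E\,\delta\phi .
\]
Put $N^2=(U^2+W^2+\delta\phi^2+\delta\pi^2)/(1+E)$. Then $|\delta\phi|\le CN$, by the last identity when $E\ge1$ and directly otherwise. Consequently the time derivatives of $U_x,W_x,\delta\phi_x,\delta\pi_x$ are all bounded by $C(1+E_x)^{1/2}\sum_{|y-x|\le1}N_y$. Also $|\dot E|=|b\phi^3|\le C(1+E)$. Hence $|\dot N_x|\le C\sum_{|y-x|\le1}N_y$. Resetting $b$ to zero at the end of each interval changes $N_x$ by a bounded factor. So $\max_xe^{|x-y|}N_x$ grows at most by a factor $Ce^{c_0|s|}$. Since
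\[
(1+E)^{-1/2}|\delta z|\le N\le C(1+E)^{1/4}|\delta z|,
\]
we obtain \eqnn{cone}.

We can now construct $F$ and $\tilde g$. First we localize $F^0$. Let $z^\Gamma$ be $z$ with the variables outside $\Gamma$ set to zero. Let $\chi=\prod_i\chi_0(z_i/t)$, the product running over the coordinates in $\Gamma$, where $0\le\chi_0\le1$ is smooth, equal to one on $[-2,2]$ and supported in $[-3,3]$. Define $F^1(z)=\chi F^0(z^\Gamma)$.

When all coordinates are at most $3t$ in size, energy conservation bounds $F^0$ and $\LL F^0$ by $\poly(t)$. By \eqnn{g0} and \eqnn{cone}, their derivatives with respect to sites at distance $r$ or more are then at most $\poly(t)e^{c_0t-r}$. The expressions $\LL[F^0(z^\Gamma)]$ and $(\LL F^0)(z^\Gamma)$ differ only through the forces across the boundary of $\Gamma$, which multiply such derivatives. Therefore, everywhere,
\begin{equation}
\label{f1}
|F^1|\le\poly(t),\qquad|\LL F^1|\le\poly(t)\,w,\qquad w\equiv1+\sum_{y\in\bar\Gamma\setminus\Gamma}|\phi_y| .
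\end{equation}
Moreover, $F^1-F^0$ and $\LL F^1-\LL F^0$ are ${\cal O}(e^{-r/2})$ when all coordinates are at most $2t$.

Second, we control nearby trajectories. Pick $\lambda(T)<\Lambda_1<\Lambda_2<\Lambda_3<\Lambda$. Call $z$ regular if all its coordinates are at most $t$ in size, and if the derivative of $\Phi_k$ at $\Phi_i(z)$ has norm at most $e^{\Lambda_1|k|}$ for all integers $|i|\le t$ and $t^{2/3}\le|k|\le t$. By \eqnn{lam}, \eqnn{moments}, stationarity and time reversal, irregular points have probability ${\cal O}(t^{-\infty})$. Along a regular trajectory, the linearized evolution over any subinterval of $[0,t]$ or $[-t,0]$ of length $s$ has norm at most $\Pi e^{\Lambda_1s}$. Here $\Pi=\poly(t)\exp(c_0t^{2/3})$ accounts for short and fractional intervals, through \eqnn{cone}.

The separation $Y(s)=\Phi_s(z')-\Phi_s(z)$ obeys the linearized equation up to a term $\poly(t)|Y|^2$, while $|Y|\le1$. As long as $|Y(s)|\le2\Pi e^{\Lambda_1|s|}|Y(0)|\le1$, Duhamel's formula gives
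\[
|Y(s)|\le\Pi e^{\Lambda_1|s|}|Y(0)|\left(1+\poly(t)\,\Pi^2e^{\Lambda_1t}|Y(0)|\right).
\]
If $|Y(0)|\le e^{-\Lambda_2t}$, the last factor tends to one, so the assumed bound persists for $|s|\le t$. Thus for regular $z$ and $|z'-z|\le e^{-\Lambda_2t}$,
\begin{equation}
\label{near}
|F^1(z')-F^0(z)|+|\LL F^1(z')-\LL F^0(z)|\le e^{-ct}.
\end{equation}

Third, we smooth on the scale $\eta=e^{-\Lambda_3t}$. Let $K(\zeta)=\prod_iK_0(\zeta_i)$, where $K_0\ge0$ is a Schwartz function of unit integral whose Fourier transform is supported in $[-1,1]$. Define
\[
F(z)=\int d\zeta\,K(\zeta)F^1(z-\eta\zeta),
\]
which is a Schwartz function of $z_\Gamma$. Since $v$ is divergence free, integration by parts gives the commutator formula of DiPerna and Lions\cite{dl},
\begin{equation}
\label{comm}
\LL F(z)=\int d\zeta\,K(\zeta)(\LL F^1)(z-\eta\zeta)
+\int d\zeta\,\frac{\partial K}{\partial\zeta}\cdot\frac{v(z)-v(z-\eta\zeta)}\eta\,F^1(z-\eta\zeta),
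\end{equation}
where only the components in $\Gamma$ enter the scalar product. The difference quotient is at most $\poly(t)(1+|\zeta|)^3$ whenever $F^1(z-\eta\zeta)\ne0$ or $z$ is regular. Also $\int d\zeta\,(K+|\partial K/\partial\zeta|)(1+|\zeta|)^4\le\poly(t)$. Hence $F$ and $\LL F$ obey the bounds \eqnn{f1}.

The second integral in \eqnn{comm} vanishes when $F^1$ is replaced by a constant, so we may subtract $F^0(z)$ from $F^1$ there. For regular $z$, we apply \eqnn{near} when $|\zeta|\le e^{(\Lambda_3-\Lambda_2)t}$, and the moment bound on $K$ otherwise. It follows that $F-F^0$ and $\LL F-\LL F^0$ are exponentially small at regular points. The irregular points contribute ${\cal O}(t^{-\infty})$ to the mean squares, by the Cauchy--Schwarz inequality. This proves \eqnn{obs1}, and \eqnn{obs2} for $F$ and $g$.

Last, we undo the noise. Write $\LL F=f+\sum_{y\in\bar\Gamma\setminus\Gamma}\phi_yf_y$, where $f$ and $f_y$ are Schwartz functions of $z_\Gamma$, bounded by $\poly(t)$. {\it Because the forces are polynomial}, their Fourier transforms, like that of $F$, vanish when any wave number exceeds $1/\eta$. By Bernstein's inequality, each partial derivative increases the supremum of such a function by a factor of at most $1/\eta$. With $\partial^2$ the phase space Laplacian, put
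\[
\tilde f=e^{-\epsilon^2\partial^2/2}f,\qquad \tilde f_y=e^{-\epsilon^2\partial^2/2}f_y,\qquad
\tilde g=(\alpha_++\alpha_-)\,t\,j_0+\tilde f+\sum_y\phi_y\tilde f_y .
\]
Averaging over the noise acts as $e^{\epsilon^2\partial^2/2}$ and leaves $j_0$ and the $\phi_y$ unchanged, which gives the identity in \eqnn{obs3}. Expanding the exponential gives $\sup|\tilde f-f|\le(e^{|\Gamma|\epsilon^2/\eta^2}-1)\sup|f|$. Shifting the argument by $\epsilon\xi$ changes $\tilde f$ by at most $(\epsilon/\eta)\sup|\tilde f|\sum_i|\xi_i|$. The same holds for $f_y$. Since $\epsilon/\eta\le e^{-(\Lambda-\Lambda_3)t}$, the remaining parts of \eqnn{obs2} and \eqnn{obs3} follow, and the proof is complete.

Several points about the meaning of the result should be noted. First, let $\Omega$ exhaust the system, and let the profile join the bath temperatures $T_1^0,T_2^0$. Then \eqnn{main1} gives, for the whole interior,
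\begin{equation}
\label{total}
\de\ge(1-o(1))\,\frac{\dot S}{c_0},\qquad
\dot S=L^{d-1}|J|\left|\frac1{T_1^0}-\frac1{T_2^0}\right| .
\end{equation}
Here $c_0$ can be replaced by any positive upper bound for $\lambda(T)$ along the profile. The constant is independent of the volume, the temperatures and the heat-baths, and no thermodynamic limit of $\lmax$ is required.

Second, $I_\epsilon$ may also contain contributions unrelated to fine structure, such as the long range energy correlations expected in $d=1$. These do not account for the bound. For a single cube, we may multiply $\nu$ by any smooth function of $\sum_{x\in Q}e_x$ which differs from one by at most $L^{-1/2}$. The identity \eqnn{parts} is unchanged, since the motion of a site of $B$ with its neighbors held fixed conserves this energy. The averages of $F_xj_y$ and $g_xg_y$ change by at most $\poly(\ell)L^{-1/2}$. The pointwise bounds therefore survive such a correction of the energy distribution.

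Third, the result does not contradict \eqnn{ak}, which concerns $\epsilon\to0$ at fixed $L$. In general the Kaplan--Yorke dimension is only an upper bound on the information dimension\cite{led}, so \eqnn{ak} too is a lower bound on the geometric loss. Whenever the thermostats raise $\lmax$ above $\lambda(T)$, our bound is larger by the factor $\lmax/\lambda(T)$. If stochastic baths produce a smooth density of finite entropy, the loss at fixed $L$ even vanishes, while \eqnn{total} still holds. In both cases, the heat-baths can reduce $\de$ below the bulk value only at resolutions finer than $\exp(-L^a)$. We have not tried to optimize $a$.

We have proved that the dimensional loss of the $\phi^4$ theory at finite resolution has a density of at least the entropy production divided by $\lambda(T)$, and related it to the Green--Kubo conductivity in \eqnn{main2}. We have not proved Fourier's law, the existence of steady states for given baths, or the opposite inequality. Heuristically, equality is plausible. For $\alpha=0$, our $G$ is the McLennan correction to local equilibrium\cite{mcl}, cut off at the time $\ln(1/\epsilon)/\lambda$, and it should be optimal if the noise erases all earlier history. To show this would require mixing properties of the dynamics which the lower bound does not need.

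Physically, the result separates the roles of the material and the thermostats. The finest structure of the steady state depends on how the system is driven, as found in \cite{ak}. Over a range of scales which grows without limit with the system, however, each piece of the conductor must carry a record of the heat that has passed through it. The lower bound on this record is fixed by the local temperature, its gradient and the current, and no choice of heat-baths can evade it.

\end{document}
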